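\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A Gap in the Tur\'an Exponents of Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which powers of $n$ occur as the order of the Tur\'an number of a single $k$-uniform hypergraph. Liu and Dai realized every rational exponent in $[k-1,k]$ and asked whether every rational in $[k/2,k-1]$ occurs as well. We show that the answer is negative for every $k\geq3$: the Tur\'an number of a hypergraph with at least two edges is either $\Theta(n^{\lfloor k/2\rfloor})$ or $\Omega(n^{\lfloor k/2\rfloor+1})$, and we list all the hypergraphs of the first kind. This completes the determination of the rational exponents for $k=3$ and $k=4$. The gap is special to forbidding one hypergraph, since we realize every rational in $[\lfloor k/2\rfloor,k]$ by forbidding at most two. Finally, for every $k\geq5$ we realize each rational in $[k-2,k-5/4]$ by a single hypergraph, so that non-integer exponents below $k-1$ exist precisely when $k\geq5$.
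\end{abstract}

\section{Introduction}\label{sec:intro}
A basic question in extremal combinatorics is which growth rates a forbidden configuration can impose. For a $k$-uniform hypergraph $F$, or \emph{$k$-graph} for short, the Tur\'an number $\ex(n,F)$ is the largest number of edges in an $n$-vertex $k$-graph containing no copy of $F$. We say that $F$ has \emph{Tur\'an exponent} $\alpha$ if $\ex(n,F)=\Theta(n^\alpha)$, and we use the same terms when a family of $k$-graphs is forbidden. Erd\H{o}s and Simonovits conjectured that every rational in $[1,2]$ is the exponent of a single graph~\cite{erdos}. Bukh and Conlon proved this for finite families~\cite{BC}, and the single-graph statement has recently been established; see Section~\ref{sec:related}. Liu and Dai~\cite[Thm.~1.2]{LD} then showed that every rational in $[k-1,k]$ is the exponent of a single $k$-graph.

For $k\geq3$ there are also smaller exponents. A \emph{sunflower} is a hypergraph in which any two edges meet in the same set, called its \emph{kernel}. Frankl and F\"uredi~\cite{FF85,FF87} proved that a $k$-uniform sunflower $F$ with at least two edges and a kernel of size $\ell$ satisfies
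\begin{equation}\label{eq:sunflower}
\ex(n,F)=\Theta\bigl(n^{\max\{\ell,\,k-\ell-1\}}\bigr).
\end{equation}
Since any two edges form a sunflower, the least exponent of a $k$-graph with at least two edges is $\lfloor k/2\rfloor$, and every integer from $\lfloor k/2\rfloor$ to $k-1$ occurs. Liu and Dai asked about the rationals in between.

\begin{problem}[{\cite[Problem~5.1]{LD}}]\label{prob:LD}
For every $k\geq3$, is every rational in $[k/2,k-1]$ the Tur\'an exponent of a single $k$-graph?
\end{problem}

In this paper, we answer Problem~\ref{prob:LD} in the negative in every uniformity. We also show that the answer becomes positive if one additional two-edge hypergraph may be forbidden, and we determine the uniformities in which a single hypergraph can have a non-integer exponent below $k-1$.

\subsection{Our Contributions}
Throughout, forbidden hypergraphs have at least two edges and no isolated vertices. We denote by $\mc E_k$ the set of rational Tur\'an exponents of single $k$-graphs.

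\subsubsection{The Gap Above the Least Exponent (Section~\ref{sec:gap})}
Our main result identifies the $k$-graphs with the least possible exponent, and shows that every other Tur\'an number is larger by a full power of $n$. Besides sunflowers there is one further class, which appears only when $k=4$.

\begin{definition}
A $4$-graph is a \emph{two-level sunflower} if some vertex lies in all of its edges and every edge contains at least two vertices of degree one.
\end{definition}

\begin{theorem}\label{thm:gap}
Let $k\geq3$, let $h=\lfloor k/2\rfloor$, and let $F$ be a $k$-graph.
\begin{enumerate}
\item If $F$ is a sunflower with a kernel of size $h$ or $k-h-1$, or if $k=4$ and $F$ is a two-level sunflower, then $\ex(n,F)=\Theta(n^h)$.
\item In all other cases, $\ex(n,F)\geq(n/2k)^{h+1}$ for every $n\geq2k^2$.
\end{enumerate}
\end{theorem}

Thus no $k$-graph has an exponent in $(h,h+1)$. This interval contains rationals from $[k/2,k-1]$ for every $k\geq3$, which settles Problem~\ref{prob:LD}. Both endpoints are exponents by~\eqref{eq:sunflower}, so the gap cannot be widened. Together with~\cite[Thm.~1.2]{LD}, we obtain a complete list in the two smallest uniformities.

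\begin{corollary}\label{cor:small}
We have $\mc E_3=\{1\}\cup(\QQ\cap[2,3])$ and $\mc E_4=\{2\}\cup(\QQ\cap[3,4])$.
\end{corollary}

\subsubsection{Two Forbidden Hypergraphs (Section~\ref{sec:pairs})}
Our second result shows that the gap closes, and the entire range of Problem~\ref{prob:LD} is attained, once a second hypergraph is forbidden.

\begin{theorem}\label{thm:pairs}
For every $k\geq3$ and every rational $\alpha\in[\lfloor k/2\rfloor,k]$, there is a family of at most two $k$-graphs with Tur\'an exponent $\alpha$. When the family has two members, one of them can be taken to have exactly two edges.
\end{theorem}

\subsubsection{Single Hypergraphs Below $k-1$ (Section~\ref{sec:single})}
Corollary~\ref{cor:small} might suggest that all exponents of single $k$-graphs below $k-1$ are integers. Our last result shows that this fails in every other uniformity.

\begin{theorem}\label{thm:single}
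For every $k\geq5$, the set $\mc E_k$ contains every rational in $[k-2,k-5/4]$.
\end{theorem}

By Theorems~\ref{thm:gap} and~\ref{thm:single}, a single $k$-graph with a non-integer exponent below $k-1$ exists if and only if $k\geq5$. Moreover, for $k=5$ and $k=6$ the gap is followed immediately by an interval all of whose rationals are exponents. We do not determine $\mc E_k$ completely for $k\geq5$; see Section~\ref{sec:conclusions}.

\subsection{Related Work}\label{sec:related}
We summarize the earlier results closest to ours and indicate which of them we use.

\paragraph{Rational exponents for graphs.}
Bukh and Conlon~\cite{BC} used random polynomials to prove lower bounds for large powers of balanced rooted trees. The recent solution of the Erd\H{o}s--Simonovits conjecture~\cite{EP} supplies, for each rational exponent, a balanced rooted graph whose powers satisfy a matching upper bound. We state this input as Theorem~\ref{thm:graph}. It enters Theorems~\ref{thm:pairs} and~\ref{thm:single}, but not Theorem~\ref{thm:gap}.

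\paragraph{Rational exponents for hypergraphs.}
Frankl~\cite{frankl} showed that every rational $\alpha\geq1$ is the exponent of a finite family, in a uniformity depending on $\alpha$. Fitch~\cite{fitch} obtained the rationals in $[1,k]$ in each fixed uniformity $k$, again with finite families. Theorem~\ref{thm:pairs} reduces the size of the family to two in the range $[\lfloor k/2\rfloor,k]$. The closest work on single hypergraphs is~\cite{LD}, whose non-integer exponents lie in $(k-1,k)$. The random algebraic method was adapted to hypergraphs in~\cite{MYZ,fitch,LD}. Proposition~\ref{prop:algebraic} is an instance of that method and we do not claim it as new.

\paragraph{Sunflowers and forbidden intersections.}
Our upper bounds use F\"uredi's delta-system theorem~\cite{furedi}. The two classical constructions behind~\eqref{eq:sunflower} are partial Steiner systems and families of sets with a common subset; see also~\cite{BBS}. They suffice for Theorem~\ref{thm:gap} when $k$ is odd. When $k$ is even they leave a class of candidates, which we eliminate with a product of two partial Steiner systems. Two-level sunflowers are subhypergraphs of the generalized stars studied in~\cite{BDST}. The structural step in Theorem~\ref{thm:pairs} follows the approach of Frankl and F\"uredi to forbidding one intersection size~\cite{FF85}, which rests on a theorem of Frankl and Katona~\cite{FK}.

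\subsection{Notation and Preliminaries}\label{sec:notation}
We write $[k]=\{1,\ldots,k\}$ and identify a hypergraph with its edge set. Copies need not be induced. Implied constants may depend on the forbidden hypergraphs but not on $n$. For a $k$-graph $F$, we let $\kappa(F)$ be the number of vertices common to all edges and $\mu(F)$ be the largest size of an intersection of two distinct edges. Note that $\kappa(F)\leq\mu(F)$, with equality if and only if $F$ is a sunflower.

For a graph $G$ and $j\geq2$, the \emph{suspension} $\Sigma_jG$ is the $j$-graph obtained by adding the same $j-2$ new vertices to every edge of $G$. If $e$ is an edge of a $k$-partite $k$-graph with parts $V_1,\ldots,V_k$ and $J\subseteq[k]$, we set $e_J=e\cap\bigcup_{i\in J}V_i$. The \emph{agreement set} of a collection of edges is the set of $i\in[k]$ for which they all have the same vertex in $V_i$.

\begin{theorem}[F\"uredi~\cite{furedi}]\label{thm:furedi}
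For all $k,s\geq2$ there is a $c=c(k,s)>0$ with the following property. Every $k$-graph $H$ has a $k$-partite subhypergraph $H'$ with $|H'|\geq c|H|$ for which there is a family $\mc J$ of proper subsets of $[k]$ such that:
\begin{enumerate}
\item The family $\mc J$ is closed under pairwise intersections.
\item The agreement set of any two distinct edges of $H'$ belongs to $\mc J$.
\item For all $e\in H'$ and $J\in\mc J$, the set $e_J$ is the kernel of a sunflower with $s$ edges in $H'$.
\end{enumerate}
\end{theorem}

We call such an $H'$ \emph{$s$-homogeneous with pattern $\mc J$}. The third property allows greedy embeddings: for any set $W$ of fewer than $s$ vertices, some edge of $H'$ contains $e_J$ and avoids $W\setminus e_J$.

A \emph{rooted graph} is a graph $B$ with a proper subset $R\subset V(B)$ of \emph{roots}. Its other vertices are \emph{internal}. The \emph{power} $B^t$ consists of $t$ copies of $B$ that share their roots and are otherwise disjoint. We call $B$ \emph{$r$-balanced} if every set $S$ of internal vertices meets at least $|S|/r$ edges.

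\begin{theorem}[{Rational exponents for graphs; see~\cite{EP} and~\cite[Prop.~2.1]{LD}}]\label{thm:graph}
For every rational $r\in(0,1)$ there is an $r$-balanced rooted bipartite graph $B$ such that $\ex(n,B^t)=O(n^{2-r})$ for every fixed $t$.
\end{theorem}

\section{The Gap Above the Least Exponent}\label{sec:gap}
This section is devoted to Theorem~\ref{thm:gap}. In Section~\ref{sec:codes} we construct a few dense hypergraphs from codes and compare the intersections they allow. In Section~\ref{sec:dense} we describe homogeneous hypergraphs with more than $n^{k-2}$ edges, which we need both for $k=4$ and in Section~\ref{sec:single}. We combine these in Section~\ref{sec:gap_proof}.

\subsection{Lower Bounds via Codes}\label{sec:codes}
Let $n\geq2k^2$ and choose a prime $q\in[n/2k,n/k]$, so that $q\geq k$. For $0\leq d\leq t\leq k$, the Reed--Solomon code $\RS(t,d)\subseteq\FF_q^t$ consists of the evaluations, at $t$ fixed distinct points, of the polynomials of degree less than $d$. In particular, $\RS(t,0)=\{0\}$ and $\RS(t,t)=\FF_q^t$. We regard a code in $\FF_q^k$ as a $k$-partite $k$-graph on $[k]\times\FF_q$, with the word $x$ giving the edge $\{(i,x_i):i\in[k]\}$.

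\begin{lemma}\label{lem:codes}
Let $H=\RS(t_1,d_1)\oplus\cdots\oplus\RS(t_m,d_m)$, where $\sum_it_i=k$. Then $H$ has at most $n$ vertices and at least $(n/2k)^{\sum_id_i}$ edges. Moreover, the agreement set of any nonempty collection of edges either contains the $i$th block of $t_i$ coordinates, or meets it in at most $d_i-1$ coordinates.
\end{lemma}
\begin{proof}
There are $kq$ vertices and $q^{\sum_id_i}$ edges. Polynomials of degree less than $d_i$ that agree at $d_i$ points are equal, which gives the second claim.
\end{proof}

The two classical lower bounds are special cases.

\begin{example}[Steiner systems and stars]\label{ex:classical}
Let $F$ be a $k$-graph with $\kappa=\kappa(F)$ and $\mu=\mu(F)$. Two distinct edges of $\RS(k,\mu)$ share fewer than $\mu$ vertices, so this $k$-graph is $F$-free. All edges of $\RS(\kappa+1,0)\oplus\RS(k-\kappa-1,k-\kappa-1)$ share $\kappa+1$ vertices, so this one is $F$-free too. Hence
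\[
\ex(n,F)\geq(n/2k)^{\max\{\mu,\,k-\kappa-1\}}.
\]
\end{example}

We now show that when these two bounds coincide, they can often be improved by a full power.

\begin{proposition}\label{prop:two_blocks}
Let $F$ be a $k$-graph with $\kappa=\kappa(F)$ and $\mu=\mu(F)$. If $\mu=k-\kappa-1$ and $\kappa<\mu\leq3\kappa/2$, then $\ex(n,F)\geq(n/2k)^{\mu+1}$ for all $n\geq2k^2$.
\end{proposition}
\begin{proof}
Set $p=\mu-\kappa$, so that $1\leq p\leq\kappa/2$ and $k=2(\kappa+1)+(p-1)$. Consider
\[
H=\RS\bigl(\kappa+1,\lfloor\kappa/2\rfloor+1\bigr)\oplus\RS\bigl(\kappa+1,\lceil\kappa/2\rceil+1\bigr)\oplus\RS(p-1,p-1),
\]
where the last block is empty if $p=1$. The dimensions sum to $\kappa+p+1=\mu+1$, so by Lemma~\ref{lem:codes} it suffices to prove that $H$ is $F$-free.

Suppose that $H$ contains a copy of $F$. Let $K$ be the agreement set of all its edges, and let $T$ be the agreement set of two of its edges that share $\mu$ vertices. Then $K\subseteq T$, $|K|=\kappa$, and $|T\setminus K|=p$. If $T$ contained neither of the first two blocks, Lemma~\ref{lem:codes} would give
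\[
|T|\leq\lfloor\kappa/2\rfloor+\lceil\kappa/2\rceil+p-1=\mu-1.
\]
Therefore $T$ contains one of these blocks. This block has $\kappa+1$ coordinates, so it is not contained in $K$. By Lemma~\ref{lem:codes} again, it meets $K$ in at most $\lceil\kappa/2\rceil$ coordinates. We conclude that $p\geq\kappa+1-\lceil\kappa/2\rceil>\kappa/2$, a contradiction.
\end{proof}

\subsection{Dense Homogeneous Hypergraphs}\label{sec:dense}
Above $n^{k-2}$ edges, the pattern in Theorem~\ref{thm:furedi} takes a simple form.

\begin{lemma}\label{lem:dense}
Let $k\geq4$, and let $H'$ be an $s$-homogeneous $k$-graph with pattern $\mc J$ that has at most $n$ vertices and more than $n^{k-2}$ edges. After reordering the parts, one of the following holds.
\begin{enumerate}[(a)]
\item Every proper subset of $[k]$ containing $1$ belongs to $\mc J$.
\item Every subset of $[k-2]$ belongs to $\mc J$, and $|H'|\leq n\cdot|\{e_{[k-2]}:e\in H'\}|$.
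\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=\{i\in[k]:[k]\setminus\{i\}\notin\mc J\}$. For distinct $i,j\in P$, the pigeonhole principle gives two distinct edges that agree outside $\{i,j\}$. Their agreement set lies in $\mc J$, so by the definition of $P$ it equals $[k]\setminus\{i,j\}$. Every nonempty $D\subseteq[k]$ with $|D\cap P|\neq1$ is a union of pairs inside $P$ and singletons outside $P$. Taking intersections, we get $[k]\setminus D\in\mc J$ for every such $D$.

If $|P|\leq1$, reorder so that $P\subseteq\{1\}$, and (a) follows. Otherwise, reorder so that $k-1,k\in P$. Then every subset of $[k-2]$ belongs to $\mc J$. Since $[k-1]\notin\mc J$, an edge $e$ is determined by $e_{[k-1]}$, which gives the inequality in (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:gap_proof}
\begin{proof}[Proof (Theorem~\ref{thm:gap}).]
We begin with the second statement. Suppose that $\ex(n,F)<(n/2k)^{h+1}$ for some $n\geq2k^2$. Example~\ref{ex:classical} shows that
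\[
k-h-1\leq\kappa(F)\leq\mu(F)\leq h.
\]
Note that $k-h-1$ equals $h$ for odd $k$ and $h-1$ for even $k$. If $\kappa(F)=\mu(F)$, then $F$ is one of the sunflowers in the first statement. Otherwise $k=2h$, $\kappa(F)=h-1$, and $\mu(F)=h$. For $h\geq3$ we have $h\leq3(h-1)/2$, so this case is excluded by Proposition~\ref{prop:two_blocks}.

The remaining case is $k=4$, $\kappa(F)=1$, and $\mu(F)=2$. The $4$-graph $\RS(2,1)\oplus\RS(2,2)$ has at least $(n/8)^3$ edges, so it contains a copy of $F$. Edges that agree in one coordinate of the first block agree in both. Hence the unique common vertex of the copy lies in the second block. If two distinct edges of the copy agreed in the first block, they would share three vertices, contrary to $\mu(F)=2$. Thus the first two vertices of every edge have degree one in the copy, and $F$ is a two-level sunflower. This proves the second statement.

For sunflowers, the first statement is~\eqref{eq:sunflower}. Let $F$ be a two-level sunflower. Applying~\eqref{eq:sunflower} to two of its edges gives $\ex(n,F)=\Omega(n^2)$. For the upper bound, write each edge of $F$ as $\{z,x,w,w'\}$, where $z$ is a fixed common vertex and $w,w'$ have degree one. We call $x$ the middle vertex of the edge. Set $s=|V(F)|+1$, and let $H$ be an $n$-vertex $4$-graph with more than $n^2/c(4,s)$ edges. By Theorem~\ref{thm:furedi} and Lemma~\ref{lem:dense}, it has a nonempty $s$-homogeneous subhypergraph $H'$ whose pattern contains $\{1\}$ and $\{1,2\}$.

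Map $z$ to the first vertex $v$ of any edge of $H'$. A sunflower with kernel $\{v\}$ provides $s$ distinct vertices $u\in V_2$, and for each of them $\{v,u\}$ is itself the kernel of a sunflower with $s$ edges. Map the middle vertices of $F$ injectively to such vertices $u$, and complete the edges of $F$ greedily one at a time. This gives a copy of $F$ in $H$, so $\ex(n,F)=O(n^2)$.
\end{proof}

\section{Two Forbidden Hypergraphs}\label{sec:pairs}
In this section we prove Theorem~\ref{thm:pairs} by forbidding a suspension together with one intersection size. We record the required facts about suspensions in Section~\ref{sec:suspensions} and analyze the pair in Section~\ref{sec:one_intersection}. Section~\ref{sec:missing} contains a deferred probabilistic argument.

\subsection{Suspensions of Rooted Powers}\label{sec:suspensions}
\begin{proposition}\label{prop:algebraic}
Let $r\in(0,1)$ be rational, let $B$ be an $r$-balanced rooted graph, and let $j\geq2$. Then $\ex(n,\Sigma_jB^t)=\Omega(n^{j-r})$ for all sufficiently large $t$.
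\end{proposition}

The proof follows Bukh and Conlon~\cite{BC} and is given in Section~\ref{sec:missing}. We use the proposition in the following form.

\begin{corollary}\label{cor:input}
For every $k\geq3$ and every rational $r\in(0,1)$, there is a graph $G$ of minimum degree at least two such that
\begin{equation}\label{eq:input}
\ex(n,G)=O(n^{2-r})\qquad\text{and}\qquad\ex(n,\Sigma_jG)=\Omega(n^{j-r})\quad\text{for }2\leq j\leq k.
\end{equation}
\end{corollary}
\begin{proof}
Take $B$ from Theorem~\ref{thm:graph}, delete all edges between roots, and then delete any isolated roots. The graph remains $r$-balanced, and its powers are subgraphs of the original ones, so the upper bound persists. Let $G=B^t$ with $t\geq2$ large enough for Proposition~\ref{prop:algebraic} to apply for all $j\leq k$. Internal vertices have degree at least $1/r>1$, and roots have degree at least $t$.
\end{proof}

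Note that in a graph of minimum degree at least two, no vertex lies in every edge.

\subsection{Forbidding One Intersection Size}\label{sec:one_intersection}
Let $Q_k(\ell)$ be the $k$-graph with two edges that share exactly $\ell$ vertices. We need the following form of the theorem of Frankl and Katona~\cite{FK}, whose short proof we include.

\begin{lemma}\label{lem:FK}
Let $D_1,\ldots,D_N$ be subsets of a set $Y$, not necessarily distinct, and let $|Y|\leq\ell<N$. Then there is a nonempty $I\subseteq[N]$ such that $N-|I|+|\bigcap_{i\in I}D_i|=\ell$.
\end{lemma}
\begin{proof}
We first show by induction on $|Y|$ that if no nonempty $I$ satisfies $|\bigcap_{i\in I}D_i|=|I|-1$, then $N\leq|Y|$. Under this hypothesis every $D_i$ is nonempty, which settles the case $Y=\emptyset$. Let $d(y)$ be the number of indices $i$ with $y\in D_i$. Fix $i$ and $y\in D_i$, and consider the subsets $(D_j\cap D_i)\setminus\{y\}$ of $D_i\setminus\{y\}$, indexed by those $j\neq i$ with $y\in D_j$. They satisfy the same hypothesis, because a violating index set $I$ for them yields the violating set $I\cup\{i\}$ for the original family. By induction, $d(y)\leq|D_i|$. Therefore
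\[
N=\sum_{i}\sum_{y\in D_i}\frac1{|D_i|}\leq\sum_i\sum_{y\in D_i}\frac1{d(y)}\leq|Y|.
\]

Now let $Y'$ be the intersection of $Y$ with all $D_i$ for $i>\ell+1$. Since $|Y'|<\ell+1$, the preceding paragraph gives a nonempty $I'\subseteq[\ell+1]$ with $|Y'\cap\bigcap_{i\in I'}D_i|=|I'|-1$. The set $I=I'\cup\{\ell+2,\ldots,N\}$ has the desired property.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $m\geq1$ and $k\geq2m+1$, and let $G$ and $r$ be as in Corollary~\ref{cor:input}. Then
\[
\ex\bigl(n,\{Q_k(m-1),\Sigma_kG\}\bigr)=\Theta(n^{k-m-r}).
\]
\end{proposition}
\begin{proof}
For the lower bound, take a $\Sigma_{k-m}G$-free $(k-m)$-graph on $n-m$ vertices with $\Omega(n^{k-m-r})$ edges, and add the same $m$ new vertices to each edge. Any two edges now share at least $m$ vertices, so there is no $Q_k(m-1)$. In a copy of $\Sigma_kG$, the new vertices would lie in all edges and hence would be suspension vertices. Removing them would leave a copy of $\Sigma_{k-m}G$, which is impossible.

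For the upper bound, let $H$ be an $n$-vertex $k$-graph containing neither hypergraph. Let $H'$ be the $2$-homogeneous subhypergraph given by Theorem~\ref{thm:furedi}, with pattern $\mc J$. No member of $\mc J$ has size $m-1$. We may assume that $|H'|>n^{k-m-1}$, as otherwise we are done.

Choose an inclusion-minimal set $A\subseteq[k]$ that is contained in no member of $\mc J$, and put $N=|A|$ and $Y=[k]\setminus A$. An edge $e\in H'$ is determined by $e_A$. Hence $N\geq k-m\geq m+1$ and $|Y|\leq m$. By minimality, for each $i\in A$ there is an $M_i\in\mc J$ with $M_i\cap A=A\setminus\{i\}$. Setting $D_i=M_i\cap Y$, we have
\begin{equation}\label{eq:sizes}
\Bigl|\bigcap_{i\in I}M_i\Bigr|=N-|I|+\Bigl|\bigcap_{i\in I}D_i\Bigr|\neq m-1\qquad\text{for every nonempty }I\subseteq A.
\end{equation}
We claim that $|D_i|\geq m$ for all $i\in A$. Otherwise, apply Lemma~\ref{lem:FK} with $\ell=m-1$ to the $N-1\geq m$ subsets $D_j\cap D_i$ of $D_i$, where $j\neq i$. Adding $i$ to the resulting index set contradicts~\eqref{eq:sizes}. It follows that $|Y|=m$, that $N=k-m$, and that $M_i=[k]\setminus\{i\}$ for every $i\in A$.

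Next, every $J\in\mc J$ with $|J\cap A|\geq m-1$ contains $Y$. Indeed, intersecting with the sets $M_i$ deletes the elements of $J\cap A$ one at a time without leaving $\mc J$. If $Y\not\subseteq J$, the size descends in unit steps from $|J|\geq m-1$ to $|J\cap Y|\leq m-1$, and so takes the forbidden value.

Finally, choose $A'\subseteq A$ with $|A'|=N-2\geq m-1$, and partition $H'$ into at most $n^{N-2}$ classes according to $e_{A'}$. By the preceding paragraph, the edges in one class also agree on $Y$. They therefore share $k-2$ vertices, and their remaining pairs form a $G$-free graph. Thus $|H'|\leq n^{k-m-2}\ex(n,G)=O(n^{k-m-r})$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:pairs}).]
Rationals in $[k-1,k]$ are exponents of single $k$-graphs by~\cite[Thm.~1.2]{LD}, and so are the integers in $[\lfloor k/2\rfloor,k-1]$ by~\eqref{eq:sunflower}. Any remaining $\alpha$ has the form $k-m-r$ with rational $r\in(0,1)$ and $1\leq m\leq k-\lfloor k/2\rfloor-1$. The last inequality gives $k\geq2m+1$, so Proposition~\ref{prop:pair} applies.
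\end{proof}

\subsection{Missing Proof from Section~\ref{sec:suspensions}}\label{sec:missing}
We use the following consequence of the Lang--Weil bound~\cite[Lemma~2.7]{BC}. For every $M$ there is a constant $C_M$ such that the following holds for all large $q$. If $W$ and $D$ are affine varieties, each defined over $\FF_q$ by at most $M$ polynomials of degree at most $M$ in at most $M$ variables, then
\begin{equation}\label{eq:LW}
|W(\FF_q)\setminus D(\FF_q)|\leq C_M\qquad\text{or}\qquad|W(\FF_q)\setminus D(\FF_q)|\geq q/2.
\end{equation}

\begin{proof}[Proof (Proposition~\ref{prop:algebraic}).]
Write $r=a/b$ with positive integers $a,b$, and let $R$ and $U$ be the roots and the internal vertices of $B$. Set $s=b(j-2+|R|)+a+1$ and $d=s|E(B)|$. For a large prime $q$, let $V_1,\ldots,V_j$ be disjoint copies of $\FF_q^b$. Choose independent uniformly random polynomials $f_1,\ldots,f_a$ of degree at most $d$ in $jb$ variables, and let $\Gamma\subseteq V_1\times\cdots\times V_j$ be their common zero set, viewed as a $j$-graph.

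Given at most $d$ distinct points, a product of fewer than $d$ affine functions can be chosen to vanish at all of them except a prescribed one. Hence the values of each $f_i$ at these points are independent and uniform. In particular, any $e\leq d$ distinct points all lie in $\Gamma$ with probability $q^{-ae}$, and $\mathbb E|\Gamma|=q^{jb-a}$.

A \emph{placement} $\omega$ assigns a part to every vertex of $\Sigma_jB$, so that each edge meets all parts, and assigns distinct images in these parts to the roots and suspension vertices. There are $O(q^{b(j-2+|R|)})$ placements. An \emph{extension} of $\omega$ chooses images for $U$ in the assigned parts so that the whole map is injective. Let $X_\omega$ count the extensions that send every edge of $\Sigma_jB$ into $\Gamma$.

We claim that $\mathbb EX_\omega^s=O(1)$. Consider a sequence of $s$ extensions that together use $v$ distinct vertices as images of $U$. There are $O(q^{bv})$ such sequences. Let $S_i\subseteq U$ consist of the vertices whose images under the $i$th extension were not used by earlier ones. The edges meeting $S_i$ give at least $|S_i|/r$ distinct $j$-sets that did not occur earlier. Since $\sum_i|S_i|=v$, the sequence prescribes at least $v/r$ and at most $d$ edges. These all lie in $\Gamma$ with probability at most $q^{-av/r}=q^{-bv}$. Summing over $v\leq s|U|$ proves the claim.

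The extensions counted by $X_\omega$ are the $\FF_q$-points of a variety, cut out by the edge equations, outside a bounded union of affine subspaces on which injectivity fails. Thus~\eqref{eq:LW} applies with a constant $C$ independent of $q$, and Markov's inequality gives
\[
\mathbb P[X_\omega>C]\leq\mathbb P[X_\omega\geq q/2]=O(q^{-s}).
\]
The probability that $X_\omega>C$ for some placement is therefore $O(q^{-a-1})$. As $|\Gamma|\leq q^{jb}$ always, this event contributes $O(q^{jb-a-1})$ to $\mathbb E|\Gamma|$. For large $q$, some outcome has $|\Gamma|\geq q^{jb-a}/2$ and $X_\omega\leq C$ for all $\omega$.

A copy of $\Sigma_jB^t$ in this $\Gamma$ yields $t$ distinct extensions with the same images of the roots and suspension vertices, distributed among at most $j^{|U|}$ placements. So no copy exists when $t>Cj^{|U|}$. Choosing $q$ with $jq^b\leq n\leq j(2q)^b$ completes the proof.
\end{proof}

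\section{Single Hypergraphs Below $k-1$}\label{sec:single}
In this section we prove Theorem~\ref{thm:single}. Starting from a graph, we suspend it, give each edge two private vertices, and attach further edges that distinguish the suspension vertices from one another.

\begin{definition}\label{def:F}
For a graph $G$ and $k\geq5$, the $k$-graph $F_k(G)$ contains the vertices of $G$ and new vertices $z_1,\ldots,z_{k-4}$, and has the following edges.
\begin{enumerate}[align=left,font=\itshape]
\item[(Main edges)] For each $xy\in E(G)$, the set $\{z_1,\ldots,z_{k-4},x,y\}$ together with two new vertices of degree one.
\item[(Marking edges)] For each $1\leq i\leq k-5$, the set $\{z_1,\ldots,z_i\}$ together with $k-i$ new vertices of degree one.
\end{enumerate}
\end{definition}

We bound the Tur\'an number of $F_k(G)$ from below in Section~\ref{sec:lower} and from above in Section~\ref{sec:upper}.

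\subsection{The Lower Bound}\label{sec:lower}
Two distinct vertices of a hypergraph are \emph{twins} if they lie in exactly the same edges. The marking edges ensure that only vertices of degree one can have twins.

\begin{proposition}\label{prop:lower}
If $G$ has minimum degree at least two, then
\[
\ex(n,F_k(G))\geq\lfloor n/4\rfloor\cdot\ex(\lfloor n/2\rfloor,\Sigma_{k-2}G).
\]
\end{proposition}
\begin{proof}
We first check that no vertex in $V(G)\cup\{z_1,\ldots,z_{k-4}\}$ has a twin in $F_k(G)$. A vertex $x\in V(G)$ lies in two main edges, whose only other common vertices are the $z_i$. But $z_i$ lies in every main edge and $x$ does not. Likewise, a twin of $z_i$ lies in every main edge, so it is some $z_j$. The marking edge with index $\min\{i,j\}$ contains exactly one of these two vertices.

Let $\Gamma$ be an extremal $\Sigma_{k-2}G$-free $(k-2)$-graph on $\lfloor n/2\rfloor$ vertices, and let $M$ be a collection of $\lfloor n/4\rfloor$ disjoint pairs of other vertices. Set $H=\{e\cup p:e\in\Gamma,\ p\in M\}$. Every edge of $H$ contains both vertices of a pair in $M$ or neither. Thus, in any embedding of $F_k(G)$ into $H$, a vertex mapped into a pair has a twin. Consequently, all of $V(G)\cup\{z_1,\ldots,z_{k-4}\}$ is mapped into $V(\Gamma)$. For each $xy\in E(G)$, the image of $\{z_1,\ldots,z_{k-4},x,y\}$ is then an edge of $\Gamma$. This gives a copy of $\Sigma_{k-2}G$ in $\Gamma$, so no embedding exists.
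\end{proof}

\subsection{The Upper Bound}\label{sec:upper}
We treat the two alternatives in Lemma~\ref{lem:dense} separately. The first requires the following standard count of cliques through neighborhoods.

\begin{lemma}\label{lem:cliques}
If $\ex(n,G)=O(n^{1+\delta})$ with $\delta\in(0,1)$, then for each fixed $j\geq1$, a $G$-free graph on at most $n$ vertices has $O(n^{1+\delta+\cdots+\delta^{j-1}})$ copies of $K_j$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=1$ being clear. Every nonempty subgraph has a vertex of degree $O(n^\delta)$, so the vertices can be ordered with each having $O(n^\delta)$ later neighbors. These neighbors induce a $G$-free graph, which contains $O(n^{\delta(1+\cdots+\delta^{j-2})})$ copies of $K_{j-1}$. Summing over the first vertex of the clique gives the result.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $k\geq5$, and let $G$ be a graph without isolated vertices such that $\ex(n,G)=O(n^{1+\delta})$ for some $0<\delta\leq3/4$. Then $\ex(n,F_k(G))=O(n^{k-2+\delta})$.
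\end{proposition}
\begin{proof}
Let $H$ be an $F_k(G)$-free $k$-graph on $n$ vertices. Set $s=|V(F_k(G))|+1$, and let $H'$ be the $s$-homogeneous subhypergraph from Theorem~\ref{thm:furedi}, with pattern $\mc J$. It suffices to bound $|H'|$. We may assume that $|H'|>n^{k-2}$ and order the parts as in Lemma~\ref{lem:dense}.

Put $A=\{k-3,k-2,k-1,k\}$ in case (a) and $A=\{k-3,k-2\}$ in case (b). In both cases,
\begin{equation}\label{eq:closed}
[i]\in\mc J\quad\text{for }1\leq i\leq k-5,\qquad\text{and}\qquad[k-4]\cup\{i,j\}\in\mc J\quad\text{for distinct }i,j\in A.
\end{equation}
For $v=(v_1,\ldots,v_{k-4})\in V_1\times\cdots\times V_{k-4}$, let $L_v$ be the graph on $\bigcup_{i\in A}V_i$ in which distinct vertices $x,y$ are adjacent if some edge of $H'$ contains $\{v_1,\ldots,v_{k-4},x,y\}$.

We claim that every $L_v$ is $G$-free. Otherwise, fix a copy of $G$ in $L_v$ and map $z_i$ to $v_i$. By~\eqref{eq:closed}, each set $\{v_1,\ldots,v_{k-4},x,y\}$ with $xy$ in this copy is the kernel of a sunflower with $s$ edges. The same holds for each $\{v_1,\ldots,v_i\}$ with $1\leq i\leq k-5$. We can therefore complete the main and marking edges greedily with new vertices, obtaining a copy of $F_k(G)$. This proves the claim.

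In case (b), we conclude that
\[
|H'|\leq n\sum_v|E(L_v)|\leq n^{k-3}\ex(n,G)=O(n^{k-2+\delta}).
\]
In case (a), distinct edges of $H'$ containing $v$ give distinct copies of $K_4$ in $L_v$. By Lemma~\ref{lem:cliques},
\[
|H'|=O\bigl(n^{k-4}\cdot n^{1+\delta+\delta^2+\delta^3}\bigr)=O(n^{k-2+\delta}),
\]
where the last step uses $\delta^2+\delta^3\leq\frac9{16}+\frac{27}{64}<1$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:single}).]
The exponent $k-2$ is attained by a sunflower by~\eqref{eq:sunflower}. For rational $\delta\in(0,3/4]$, take $G$ from Corollary~\ref{cor:input} with $r=1-\delta$. Proposition~\ref{prop:lower} and~\eqref{eq:input} give $\ex(n,F_k(G))=\Omega(n\cdot n^{k-2-r})=\Omega(n^{k-2+\delta})$. Proposition~\ref{prop:upper} gives the matching upper bound.
\end{proof}

We end with an explicit example that does not rely on Theorem~\ref{thm:graph}.

\begin{example}[A $5$-graph with exponent $7/2$]
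A path with two edges, rooted at its endpoints, is $\frac12$-balanced. Its $t$th power is $K_{2,t}$, and $\ex(n,K_{2,t})=O(n^{3/2})$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem. Propositions~\ref{prop:algebraic}, \ref{prop:lower} and~\ref{prop:upper} show that $\ex(n,F_5(K_{2,t}))=\Theta(n^{7/2})$ for large $t$. Here $F_5(K_{2,t})$ is obtained by adding one common vertex and two private vertices to each edge of $K_{2,t}$.
\end{example}

\section{Conclusions and Future Directions}\label{sec:conclusions}
We have characterized the $k$-graphs whose Tur\'an number has the least possible order, and shown that no exponent lies strictly between $\lfloor k/2\rfloor$ and $\lfloor k/2\rfloor+1$. We have also seen that two forbidden hypergraphs attain every rational from $\lfloor k/2\rfloor$ to $k$, and that single hypergraphs attain non-integer exponents below $k-1$ exactly when $k\geq5$. Several questions remain.
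\begin{enumerate}[font=\bfseries,align=left]
\item[(Further gaps)] Does $\mc E_k$ contain every rational in $[\lfloor k/2\rfloor+1,k]$? For $k=5$ and $k=6$, our results leave only the interval $(k-5/4,k-1)$ undecided.
\item[(The upper end of the gap)] Is $\lfloor k/2\rfloor+1$ an accumulation point of $\mc E_k$ for every $k$? This holds for $3\leq k\leq6$ by Corollary~\ref{cor:small} and Theorem~\ref{thm:single}.
\item[(Small families)] Which exponents below $\lfloor k/2\rfloor$ are attained by families of a given size, and are there gaps among them?
\end{enumerate}

\end{document}
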